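\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{define}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ques}[thm]{Question}
\newcommand{\eps}{\varepsilon}

\title{A characterisation of the oriented graphs with lower orientation Ramsey thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ and an oriented graph $\vec H$, write $G\to\vec H$ if every orientation of $G$ contains $\vec H$. For acyclic $\vec H$, the threshold for $G_{n,p}\to\vec H$ is at most $n^{-1/m_2(H)}$. Barros, Cavalar, Kohayakawa and Naia showed that cliques and cycles on at least four vertices attain this bound, and with Mota they found infinite families that do not. We determine exactly when the exponent $1/m_2(H)$ is correct. It is incorrect if and only if $H$ contains a triangle, its triangles are vertex-disjoint, contracting them leaves a simple graph of $2$-density less than $2$, and no directed path leads from the sink of a triangle to the source of a triangle. Moreover, the threshold has order exactly $n^{-1/m_2(H)}$ whenever $H$ is triangle-free or $m_2(H)\ne2$. The lower bounds come from reducing the problem to a deterministic question about sparse graphs, which we then answer.
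\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $\vec H$ be an oriented graph with underlying graph $H$. We write $G\to\vec H$ if every orientation of $G$ contains a copy of $\vec H$. This never happens when $\vec H$ has a directed cycle. When $\vec H$ is acyclic, $K_n\to\vec H$ for large $n$, because large tournaments have large transitive subtournaments. It is then natural to ask how sparse a random graph with this property can be. A \emph{threshold} $p_{\vec H}=p_{\vec H}(n)$ is a function such that
\[
\lim_{n\to\infty}\mathbb P[G_{n,p}\to\vec H]=
\begin{cases}0&\text{if }p=o(p_{\vec H}),\\ 1&\text{if }p=\omega(p_{\vec H}).\end{cases}
\]
It is defined up to constant factors. The two cases are the \emph{$0$-statement} and the \emph{$1$-statement}.

We need two notions of density. Let $m(G)$ be the maximum of $e(F)/v(F)$ over subgraphs $F\subseteq G$ with $v(F)\ge1$, and let $m(G)=0$ if $G$ has no vertices. Put $d_2(J):=(e(J)-1)/(v(J)-2)$ if $v(J)\ge3$ and $e(J)\ge1$, put $d_2(K_2):=1/2$, and put $d_2(J):=0$ otherwise. The \emph{$2$-density} of $H$ is
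\[m_2(H):=\max\{d_2(J):J\subseteq H\}.\]
A graph $J$ is \emph{strictly $2$-balanced} if $d_2(J')<d_2(J)$ for all $J'\subsetneq J$. A \emph{core} of $H$ is a strictly $2$-balanced subgraph $J$ with $d_2(J)=m_2(H)$. Every graph with an edge has a core.

R\"odl and Ruci\'nski~\cite{rr1,rr2} proved that, if $H$ contains a cycle, then $n^{-1/m_2(H)}$ is the threshold for every $2$-colouring of the edges of $G_{n,p}$ to contain a monochromatic $H$. At this density a typical edge begins to lie in a copy of a core of $H$.

\subsection{Orientation Ramsey thresholds}

The upper bound carries over to orientations.

\begin{thm}[see \cite{bckn,bckmn}]\label{thm:upper}
If $\vec H$ is acyclic and has an edge, then $p_{\vec H}=O(n^{-1/m_2(H)})$.
\end{thm}

The lower bound does not always carry over. Barros, Cavalar, Kohayakawa and Naia~\cite{bckn} proved (i) and (ii) below, and together with Mota~\cite{bckmn} they proved (iii).

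\begin{thm}[\cite{bckn,bckmn}]\label{thm:known}
Let $\vec H$ be acyclic.
\begin{enumerate}[(i)]
\item If $H$ is a clique or a cycle on at least four vertices, then $p_{\vec H}=n^{-1/m_2(H)}$.
\item If $H=K_3$, then $p_{\vec H}=n^{-2/3}$, although $m_2(H)=2$.
\item Suppose $\vec H$ arises from an oriented forest or an oriented subcubic $\{K_3,K_{3,3}\}$-free graph by attaching a copy of a fixed rooted transitive triangle at every vertex. Then $p_{\vec H}=o(n^{-1/m_2(H)})$.
\end{enumerate}
\end{thm}

The reason for (ii) is that every orientation of $K_4$ contains a transitive triangle. These results leave the following problem open.

\begin{prob}\label{prob:main}
For which acyclic oriented graphs does the threshold have exponent $1/m_2(H)$?
\end{prob}

\subsection{The characterisation}

In an acyclic oriented graph every triangle is transitive, so each triangle has its own source and sink.

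\begin{define}\label{def:exc}
An acyclic oriented graph $\vec H$ is \emph{exceptional} if it contains a triangle and the following hold.
\begin{enumerate}[(E1)]
\item The triangles of $H$ are pairwise vertex-disjoint.
\item Contracting each triangle to a vertex gives a graph $H^*$ with no multiple edges and with $m_2(H^*)<2$.
\item There is no directed path from the sink of a triangle to the source of a triangle.
\end{enumerate}
\end{define}

Our main result solves Problem~\ref{prob:main}.

\begin{thm}\label{thm:main}
Let $\vec H$ be an acyclic oriented graph with at least one edge. Then $p_{\vec H}=n^{-1/m_2(H)+o(1)}$ if and only if $\vec H$ is not exceptional. More precisely:
\begin{enumerate}[(i)]
\item If $H$ has a core other than $K_3$, then $p_{\vec H}=n^{-1/m_2(H)}$. In particular, this holds if $H$ is triangle-free or $m_2(H)\ne2$.
\item If $K_3$ is the only core of $H$ and $\vec H$ is not exceptional, then $p_{\vec H}=\Omega((n\log n)^{-1/2})$ and $p_{\vec H}=O(n^{-1/2})$.
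\item If $\vec H$ is exceptional, then $m_2(H)=2$ and $p_{\vec H}=O(n^{-1/2-\eps})$ for some $\eps=\eps(\vec H)>0$.
\end{enumerate}
\end{thm}

The exponent therefore depends on the orientation and not only on $H$. For example, join two disjoint transitive triangles by an edge between the sink of the first and the source of the second. The result is exceptional for exactly one of the two directions of this edge. Note that we do not close the factor $\sqrt{\log n}$ in (ii), and we do not compute the exponent in (iii).

\subsection{Reduction to a deterministic orientation problem}

We follow the approach of Bowtell, Hancock and Hyde~\cite{bhh} to the Kohayakawa--Kreuter conjecture. They, and independently Kuperwasser, Samotij and Wigderson~\cite{ksw}, showed that the only possible obstructions to its $0$-statement are sparse graphs of bounded size. Christoph, Martinsson, Steiner and Wigderson~\cite{cmsw} then excluded the last such obstructions. The analogous reduction holds for orientations.

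\begin{thm}\label{thm:reduction}
Let $J\ne K_3$ be strictly $2$-balanced with $m_2(J)>1$, and let $\vec J$ be an orientation of $J$. There are $c,L>0$ such that, for $p\le cn^{-1/m_2(J)}$, asymptotically almost surely (a.a.s.) either $G_{n,p}\not\to\vec J$, or $G\to\vec J$ for some $G\subseteq G_{n,p}$ with $v(G)\le L$.
\end{thm}

Reductions of this kind go back to~\cite{rr1}, and a general framework for them was given by Nenadov, Person, \v Skori\'c and Steger~\cite{npss}. We give a short direct proof, using the count of fully open pieces from~\cite{bhh,ns}. The main new work is deterministic. Let $\vec C$ be the $4$-cycle made of a directed path of length three and an arc from its first vertex to its last.

\begin{lem}\label{lem:det}
Let $\vec J$ be as in Theorem~\ref{thm:reduction} and suppose $G\to\vec J$. Then $m(G)\ge m_2(J)$, and the inequality is strict unless $\vec J\cong\vec C$.
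\end{lem}

The exception is necessary: checking the four tournaments on four vertices shows $K_4\to\vec C$. The next lemma needs no balancedness, and it is the deterministic input for Theorem~\ref{thm:main}(ii).

\begin{lem}\label{lem:two}
Suppose $v(J)\ge4$, $\delta(J)\ge2$ and $d_2(J)>3/2$. If $m(G)<2$, then $G\not\to\vec J$ for every orientation $\vec J$ of $J$.
\end{lem}

\section{Organisation}

Section~\ref{sec:tools} collects notation and tools. Section~\ref{sec:overview} outlines the proofs and deduces Theorem~\ref{thm:main}(i). We prove Theorem~\ref{thm:reduction} in Section~\ref{sec:grow}, and Lemmas~\ref{lem:det} and~\ref{lem:two} in Section~\ref{sec:det}. Parts (ii) and (iii) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:cells} and~\ref{sec:one}. We end with open questions in Section~\ref{sec:conc}.

\section{Notation and useful results}\label{sec:tools}

Logarithms are natural, $\delta(J)$ is the minimum degree of $J$, and $d^+(z)$ is the out-degree of $z$. If $G\to\vec J$, then $\vec J$ is acyclic, and the same relation holds with every arc of $\vec J$ reversed. So each consequence of $G\to\vec J$ has a \emph{dual}, in which `in' and `out' are exchanged. We call $G$ \emph{minimal} if $G\to\vec J$ but no proper subgraph of $G$ has this property.

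\begin{thm}[Hakimi~\cite{hak}]\label{thm:hakimi}
If $k\ge0$ is an integer and $m(G)\le k$, then $G$ has an orientation with all out-degrees at most $k$.
\end{thm}

\begin{thm}[Nadara and Smulewicz~\cite{nsm}]\label{thm:ns}
Let $j\in\{1,2\}$, let $x\ge j/2$ be real, and suppose $m(G)\le x$. Then there is $S\subseteq V(G)$ with $m(G-S)\le x-j/2$ such that $S$ is independent if $j=1$ and induces a forest if $j=2$.
\end{thm}

\begin{fact}\label{fact:hom}
Let $r\in\mathbb N$. If $m(G)<r/2$ and $G\to\vec J$, then $\vec J$ has a homomorphism to every tournament $T$ on at least $r$ vertices.
\end{fact}

Indeed, every subgraph of $G$ has a vertex of degree less than $r$. So we may properly colour $G$ with the vertices of $T$ and orient each edge as $T$ does.

Let $J$ be strictly $2$-balanced with $\mu=m_2(J)>1$. Then $e(J)-1=\mu(v(J)-2)$, while
\begin{equation}\label{eq:strict}
e(J')-1<\mu(v(J')-2)\quad\text{for all }J'\subsetneq J\text{ with }v(J')\ge3.
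\end{equation}
Deleting one vertex shows that $\delta(J)>\mu$ unless $J=K_3$. In particular $\delta(J)\ge2$.

\begin{lem}\label{lem:glue}
Let $P,K\subseteq F$ be strictly $2$-balanced graphs with the same $2$-density $\mu>1$, and let $uw\in E(P)$. Suppose every edge of $F$ meeting $V(P)\setminus\{u,w\}$ belongs to $P$. If $K$ has a vertex in $V(P)\setminus\{u,w\}$, then $K=P$.
\end{lem}

\begin{proof}
If $V(K)\subseteq V(P)$, then $K\subseteq P$, so $K=P$ by~\eqref{eq:strict}. Otherwise let $I:=V(K)\cap(V(P)\setminus\{u,w\})$. A vertex of $K$ outside $P$ has two neighbours in $K$, and neither is in $I$. Thus $v(K-I)\ge3$, and $e(K-I)-1<\mu(v(K)-|I|-2)$ by~\eqref{eq:strict}. At most $e(P[I\cup\{u,w\}])-1\le\mu|I|$ edges of $K$ meet $I$. Adding gives $e(K)-1<\mu(v(K)-2)$, a contradiction.
\end{proof}

We also use the container theorem~\cite{bms,st} in the following form, which follows from \cite[Corollary~3.6]{st}. Here $\Delta_j(\mathcal Y)$ is the largest number of edges of $\mathcal Y$ containing $j$ given vertices.

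\begin{thm}\label{thm:cont}
For all $u\ge2$ and $\zeta>0$ there is $K$ with the following property. Let $\mathcal Y$ be a $u$-uniform hypergraph with average degree $d>0$, let $0<\tau\le1/K$, and suppose $\Delta_j(\mathcal Y)\le d\tau^{j-1}/K$ for $2\le j\le u$. Then there is a family of at most $\exp(Kv(\mathcal Y)\tau\log(1/\tau))$ vertex sets, each spanning at most $\zeta e(\mathcal Y)$ edges, such that every independent set lies in one of them.
\end{thm}

\section{Overview of the proof of Theorem~\ref{thm:main}}\label{sec:overview}

All upper bounds in (i) and (ii) come from Theorem~\ref{thm:upper}. The rest of (i) follows quickly from the results stated above.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $H$ is a matching together with isolated vertices, the threshold is clearly $n^{-2}$. If $H$ is any other forest, then $m_2(H)=1$ and $H$ contains a path with two edges. For $p=o(1/n)$ the graph $G_{n,p}$ is a.a.s.\ a forest. A forest can be oriented with out-degrees at most $1$, or with in-degrees at most $1$, or with no directed path of length two. One of these orientations avoids $\vec H$.

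Otherwise $H$ has a core $J\ne K_3$ with $m_2(J)>1$. Let $\vec J$ be its orientation in $\vec H$ and let $p=o(n^{-1/m_2(J)})$. By Markov's inequality, a.a.s.\ every $G\subseteq G_{n,p}$ with $v(G)\le L$ has $m(G)<m_2(J)$. By Lemma~\ref{lem:det} and Theorem~\ref{thm:reduction}, a.a.s.\ $G_{n,p}\not\to\vec J$, and so $G_{n,p}\not\to\vec H$.
\end{proof}

If $m_2(J)>1$ and $\vec J\not\cong\vec C$, the same argument gives the $0$-statement for all $p\le cn^{-1/m_2(J)}$.

For Lemma~\ref{lem:det} we remove an independent set or an induced forest from $G$, and direct all edges from it to the rest of $G$. This forces the vertices of $\vec J$ with large out-degree to lie next to its sources. An edge count then leaves only cycles and a few small graphs.

For (ii) we split $G_{n,p}$ into small cells with $m$-density less than $2$, so that all triangles between cells can be made cyclic. If (E1) or (E2) fails, we force part of any copy of $\vec H$ into a single cell, where Lemma~\ref{lem:two} applies. If (E3) fails, we use a directed cut.

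For (iii) we use that, just below $n^{-1/2}$, the random graph has $n^{1-O(\eps)}$ disjoint copies of $K_4$, each containing a transitive triangle. If the triangles running between these copies supply arcs in every direction, we use them to assemble $\vec H$. If they do not, then they supply transitive triangles themselves, and (E3) lets us use those.

\section{Proof of Theorem~\ref{thm:reduction}}\label{sec:grow}

Write $v=v(J)\ge4$, $e=e(J)\ge4$ and $\mu=m_2(J)$. An edge of $G$ is \emph{shared} if it lies in at least two copies of $J$ in $G$.

\begin{lem}\label{lem:minimal}
Let $G$ be minimal.
\begin{enumerate}[(a)]
\item If $F\subsetneq G$ has an edge, then some copy of $J$ in $G$ has an edge in $F$ but is not contained in $F$.
\item Every copy of $J$ in $G$ has at least three shared edges.
\end{enumerate}
\end{lem}

\begin{proof}
If (a) fails, we can orient $F$ and $G-E(F)$ separately to avoid $\vec J$.

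For (b), suppose a copy $P$ has at most two shared edges, and call its other edges private. Orient $G$ minus the private edges so as to avoid $\vec J$. Then every orientation of the private edges must turn $P$ into a copy of $\vec J$.

Suppose two private edges meet at a vertex $u$. Let $\xi,\xi'\in\{0,1\}$ record whether they point away from $u$, and fix all other directions. The isomorphism invariant $\sum_z d^+_P(z)^2$ is a polynomial in $\xi,\xi'$ whose only mixed term is $2\xi\xi'$. So it is not constant, a contradiction.

Hence the private edges form a matching. As $\delta(J)\ge2$, every vertex of $P$ meets a shared edge, and so $P=C_4$. But reversing one private edge then changes the parity of the number of clockwise arcs, which is also an invariant.
\end{proof}

\subsection{The growing procedure}

Given a minimal $G$, we grow a subgraph $F$, starting from one copy of $J$. A \emph{step} adds to $F$ a copy $J'\subseteq G$ of $J$ that has an edge in $F$ but is not contained in $F$. The step is \emph{regular} if $J'$ has exactly two vertices in $F$, and \emph{degenerate} otherwise. In a regular step we call $J'$ a \emph{petal}, its old edge its \emph{stem}, and its new vertices its \emph{inner} vertices.

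We keep a list of \emph{open} petals, which is initially empty. When $J'$ is added, we delete from the list every petal with an inner vertex in $J'$. We then append $J'$ if the step was regular. Thus every edge of $F$ at an inner vertex of an open petal belongs to that petal.

While $F\ne G$, we perform one of the following \emph{rounds}.
\begin{itemize}
\item If the list is empty, make any one step. This is possible by Lemma~\ref{lem:minimal}(a).
\item Otherwise let $P$ be the last petal in the list. By Lemma~\ref{lem:minimal}(b), $P$ has two shared edges $f_1,f_2$ other than its stem. Choose copies $J_i\ne P$ with $f_i\in E(J_i)$. Add $J_1$, and if this step is regular, also add $J_2$.
\end{itemize}
The second kind of round consists of legitimate steps. Each $f_i$ contains an inner vertex of $P$, so $J_i\not\subseteq F$ by Lemma~\ref{lem:glue}. In particular the list is empty when $F=G$. If $J_1$ is regular, then $f_2\notin E(J_1)$, so $J_2\ne J_1$. Applying Lemma~\ref{lem:glue} to the petal $J_1$ then gives $J_2\not\subseteq F\cup J_1$.

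No vertex of $P$ is an inner vertex of another open petal. Hence regular steps in this round delete only $P$. So a round without a degenerate step lengthens the list by one, while any other round shortens it by at most $v$. Since the list ends empty,
\begin{equation}\label{eq:steps}
\text{a complete run with $q$ degenerate steps has at most $2q(v+1)$ steps.}
\end{equation}

\subsection{Counting runs}

Let $\lambda(F):=v(F)-e(F)/\mu$, so that initially $\lambda(F)=2-1/\mu<2$. A step changes $\lambda(F)$ by
\[\lambda(J')-\lambda(J'\cap F)=\frac{e(J'\cap F)-1}{\mu}-\big(v(J'\cap F)-2\big).\]
This is zero for a regular step. By~\eqref{eq:strict}, it is at most $-\kappa$ for a degenerate step, where $\kappa=\kappa(J)>0$. Put $K:=\lceil3/\kappa\rceil$ and $T:=\lceil\log n\rceil$. Interrupt the run at its $K$th degenerate step or its $T$th step, whichever comes first.

We count the possible runs up to isomorphism. A regular step in a round of the second kind has at most $2e^2$ outcomes, since $P$ is determined by the earlier steps. Every other step is degenerate, or is the first step, or directly follows a degenerate step. So there are at most $2K+1$ other steps, and each has at most $(v(F)+1)^v=O(T^v)$ outcomes. Hence there are at most $(2e^2)^t(\log n)^{B}$ runs with $t\le T$ steps, where $B=B(J)$.

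Let $c:=1/(60e^2)$. A graph $F$ built in $t$ steps has at least $t$ edges, so the expected number of its copies in $G_{n,p}$ is at most $c^tn^{\lambda(F)}$. An interrupted run has $\lambda(F)\le-1$, or has $t=T$ and $\lambda(F)\le2$. The expected number of subgraphs of $G_{n,p}$ arising from interrupted runs is therefore at most
\[(\log n)^B\Big(n^{-1}\sum_{t\ge0}30^{-t}+n^2\,30^{-T}\Big)=o(1).\]
So a.a.s.\ every minimal $G\subseteq G_{n,p}$ has a complete run with fewer than $K$ degenerate steps. By~\eqref{eq:steps}, $v(G)\le L:=v(2K(v+1)+1)$. This proves Theorem~\ref{thm:reduction}.\qed

\section{Proof of the orientation results Lemmas~\ref{lem:det} and~\ref{lem:two}}\label{sec:det}

\subsection{Degrees in an unavoidable oriented graph}

\begin{lem}\label{lem:struct}
Let $k\ge1$ be an integer, and suppose $G\to\vec J$ and $m(G)\le k+1$. Then \textup{(a)}, \textup{(b)} and their duals hold. If $m(G)\le k+1/2$, then so do \textup{(c)}, \textup{(d)} and their duals.
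\begin{enumerate}[(a)]
\item All out-degrees in $\vec J$ are at most $k+1$.
\item Let $A$ consist of the vertices of out-degree $k+1$ and all vertices with a directed path to one of them. Then $J[A]$ has maximum degree at most $1$.
\item Every vertex of out-degree $k+1$ is a source. Every vertex of in-degree $k+1$ has a source as an in-neighbour.
\item The non-source vertices of out-degree at least $k$ induce a graph of maximum degree at most $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:hakimi}.

For (b), take an induced forest $G[S]$ with $m(G-S)\le k$, using Theorem~\ref{thm:ns}. Direct all edges between $S$ and $G-S$ away from $S$, and orient $G-S$ with out-degrees at most $k$. Every copy of $\vec J$ then has $A$ inside $S$. We may orient $G[S]$ with out-degrees at most $1$, or with in-degrees at most $1$, or with no directed path of length two. Each choice yields a copy of $\vec J$. So $\vec J[A]$ has all three properties, which gives (b).

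For (c), take an independent set $S$ with $m(G-S)\le k$ and make all its vertices sources. Orienting $G-S$ with out-degrees at most $k$ gives the first assertion. Orienting it with in-degrees at most $k$ gives the second.

For (d), keep $S$, and take an induced forest $G[S']$ in $G-S$ with $m(G-S-S')\le k-1$. Direct all edges between $S'$ and $G-S-S'$ away from $S'$, and orient $G-S-S'$ with out-degrees at most $k-1$. In a copy of $\vec J$, every non-source vertex of out-degree at least $k$ lies in $S'$. Conclude as in (b).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:two}}

Suppose $G\to\vec J$, and apply Lemma~\ref{lem:struct}(a), (b) and their duals with $k=1$. All in- and out-degrees are at most $2$. A vertex of out-degree $2$ is a source or has exactly one in-neighbour. In the latter case that in-neighbour is a source, and different vertices use different sources. The dual statement holds too, so all degrees are $2$ or $3$.

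Let $\vec J$ have $\sigma^+$ sources and $\sigma^-$ sinks. Among its vertices of degree $3$, let $\tau^+$ have out-degree $2$ and let $\tau^-$ have in-degree $2$. Then $\tau^\pm\le\sigma^\pm$, so $\tau:=\tau^++\tau^-$ satisfies $v(J)\ge2\tau$. Also $2e(J)=2v(J)+\tau$, so $\tau$ is even, and $d_2(J)>3/2$ says that $v(J)<\tau+4$. As $v(J)\ge4$, we get $\tau=2$ and $v(J)\le5$.

Comparing in- and out-degrees gives $2\sigma^++\tau^+=2\sigma^-+\tau^-$. If $\tau^+=2$, then $\sigma^+\ge2$ and $\sigma^-\ge3$, which is too many vertices. The same goes for $\tau^-=2$. So $\tau^+=\tau^-=\sigma^+=\sigma^-=1$. Thus there are arcs $ax$ and $yc$, where $a$ is the source, $c$ is the sink, and $x,y$ have degree $3$. There is at most one further vertex $b$, with in- and out-degree $1$.

Suppress $b$. Besides $ax$ and $yc$ there remain three arcs, with tails $a,x,x$ and heads $y,y,c$. So one of them goes from $x$ to $y$. By Fact~\ref{fact:hom}, $\vec J$ maps to the transitive tournament on four vertices, so it has no directed path on five vertices. Hence $b$ does not subdivide an arc from $x$ to $y$. As $J$ is simple, the three arcs are $xy$, $ay$ and $xc$, and at most one of the last two is subdivided.

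Up to duality, $\vec J$ therefore contains a transitive triangle whose sink has an out-neighbour. Let $T$ consist of a cyclic triangle and a fourth vertex that receives arcs from the other three. Every transitive triangle of $T$ ends at the fourth vertex. So $\vec J$ does not map to $T$, contradicting Fact~\ref{fact:hom}.\qed

\subsection{Proof of Lemma~\ref{lem:det}}

Write $v=v(J)$, $e=e(J)$, $\mu=m_2(J)$ and $k=\lfloor\mu\rfloor$. Suppose $G\to\vec J$ and $m(G)\le\mu$, with $m(G)<\mu$ if $\vec J\cong\vec C$. We may take $G$ to be minimal.

Every source of $\vec J$ has out-degree at least $\delta(J)\ge k+1$. So Theorem~\ref{thm:hakimi} rules out $\mu=k$, and $k<\mu<k+1$. By Lemma~\ref{lem:struct}(a), all sources and sinks have degree exactly $k+1$.

\medskip
\noindent\textbf{Case 1: $k=1$.} By Lemma~\ref{lem:two} we have $\mu\le3/2$. Lemma~\ref{lem:struct}(c) and its dual show that $J$ is $2$-regular. Being strictly $2$-balanced, it is a cycle $C_\ell$ with $\ell\ge4$, and $\mu=1+1/(\ell-2)$. Call the maximal directed paths of $\vec J$ its \emph{segments}. Lemma~\ref{lem:struct}(c) and its dual also show that, of any two consecutive segments, one has length $1$.

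\emph{Subcase 1: all segments have length $1$.} A vertex of degree at most $2$ in $G$ can be given in- and out-degree at most $1$, and then lies in no copy of $\vec J$. So $\delta(G)\ge3$ by minimality. Hence $\ell=4$ and $G$ is cubic.

Take a vertex $w$ and a $\vec J$-free orientation of $G-w$. For neighbours $x,y$ of $w$, direct $wx$ and $wy$ away from $w$ and the third edge towards $w$. A copy of $\vec J$ must appear, so $x$ and $y$ have a common in-neighbour in $G-w$. Dually, they have a common out-neighbour. As $G$ is cubic, all three neighbours of $w$ have the same neighbourhood, and so $G=K_{3,3}$. Direct a perfect matching from one side to the other, and all other edges the opposite way. This avoids $\vec J$, a contradiction.

\emph{Subcase 2: some segment is longer.} If $\ell=4$, then $\vec J\cong\vec C$. So $m(G)<3/2$ for every $\ell$. By Fact~\ref{fact:hom}, $\vec J$ maps to both tournaments on three vertices. The transitive one shows that all segments have length at most $2$. The cyclic one shows that the numbers of clockwise and anticlockwise segments of length $2$ are congruent modulo $3$. So there is one in each direction, or there are three in the same direction. No two of them are consecutive, so in both cases $\ell\ge8$. Thus $m(G)\le7/6$.

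By minimality $\delta(G)\ge2$. Also no two vertices of degree $2$ are adjacent, since we could orient their three edges as a directed walk, which no copy of $\vec J$ can use. Let $G$ have $x$ vertices of degree $2$ and $y$ other vertices. Then $e(G)\ge2x$ and $2e(G)\ge2x+3y$. Hence $5e(G)\ge6(x+y)$, a contradiction.

\medskip
\noindent\textbf{Case 2: $k\ge2$.} If $k=2$, then $J$ contains no $K_4$. This follows from Fact~\ref{fact:hom}, because $m(G)<3$ and the Paley tournament on seven vertices has no transitive subtournament on four vertices.

Let $f^+$ and $f^-$ count the vertices of out-degree $k+1$ and of in-degree $k+1$, respectively. By duality we may assume $f^+\le f^-$. Let $s\ge1$ be the number of sinks, and put $D:=\sum_z\max\{0,k-d^+(z)\}$. Then $e=kv+f^+-D$, so
\begin{equation}\label{eq:g}
g:=(\mu-k)(v-2)=e-kv+2k-1=2k-1+f^+-D
\end{equation}
is a positive integer.

\emph{Subcase 1: $\mu>k+1/2$.} By the dual of Lemma~\ref{lem:struct}(b), every vertex of in-degree $k+1$ has out-degree at most $1$. Hence $D\ge(k-1)f^-+s$, and
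\[g\le2k-1-(k-2)f^--s\le k.\]
Thus $v-2<2g\le2k$. On the other hand $\mu\le(v+1)/2$, so $v>2k$. It follows that $v=2k+1$, $g=k$ and $e=2k^2+1$. Since $\vec J$ is acyclic with out-degrees at most $k+1$, we have $e\le(k+1)v-\binom{k+2}2$. This simplifies to $k^2-3k+2\le0$. So $k=2$, $v=5$ and $e=9$. But then $J$ contains $K_4$, a contradiction.

\emph{Subcase 2: $\mu\le k+1/2$.} By Lemma~\ref{lem:struct}(c) and its dual, there are exactly $f^+$ sources and $f^-=s$. Now~\eqref{eq:g} gives
\[D\le2k-2+f^+\le2k-2+s.\]
As $D\ge ks$, we have $s\le2$. Take a topological order $u_1,\dots,u_v$ with the sinks last. If $s=1$, the last three vertices contribute at least $k+(k-1)+(k-2)$ to $D$. If $s=2$, they contribute at least $2k+(k-2)$.

In both cases we must have $k=2$, $f^+=s$ and $g=1$, and no other vertex contributes to $D$. Since $f^+=f^-$, the dual conclusions hold as well. Moreover $e=2v-2$, so $v\ge5$ as $J\ne K_4$. Hence $m(G)\le\mu\le7/3$.

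Suppose $s=1$. Then $u_2,\dots,u_{v-2}$ have out-degree $2$, and $u_3,\dots,u_{v-1}$ have in-degree $2$. In particular $u_1u_2u_3$ is a triangle, and $u_4$ is adjacent to $u_2$ or $u_3$. If $v\ge6$, this contradicts Lemma~\ref{lem:struct}(d). So $v=5$, and $u_3u_4u_5$ is a triangle too. Any homomorphism from $\vec J$ to a tournament is then injective. As $d^+(u_1)=3$, there is none to the regular tournament on five vertices. This contradicts Fact~\ref{fact:hom}.

Suppose $s=2$. Call the sources $a,a'$ and the sinks $b,b'$, and let $M$ be the set of the remaining vertices. Each vertex of $M$ has in- and out-degree $2$. We claim that
\begin{equation}\label{eq:match}
\text{each $z\in M$ has two disjoint arcs from its in-neighbours to its out-neighbours.}
\end{equation}
By Lemma~\ref{lem:struct}(c) and its dual, the arcs from $\{a,a'\}$ to $\{b,b'\}$ cover all four vertices. So they include two disjoint arcs, and at most four arcs go from the sources to $M$. By Lemma~\ref{lem:struct}(d), the components of $J[M]$ are single vertices and single edges. These receive two and three arcs from the sources, respectively.

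If $M$ is independent, then \eqref{eq:match} follows. Otherwise $M$ consists of one arc $xy$. Up to renaming, the degrees force the remaining arcs to be $ax,a'x,ay,xb,yb,yb',ab',a'b,a'b'$. Then $ay,a'b$ serve for $x$, and $xb,ab'$ serve for $y$. This proves~\eqref{eq:match}.

Now $G$ has a vertex $w$ of degree at most $4$. Fix a $\vec J$-free orientation of $G-w$. Whenever we give $w$ in- and out-degree at most $2$, it must play the role of a vertex of $M$ in a copy of $\vec J$. So $w$ has four neighbours, say $1,2,3,4$. By~\eqref{eq:match}, every two of them send two disjoint arcs to the other two. From $\{1,2\}$ we may assume the arcs are $13$ and $24$. From $\{3,4\}$ they must then be $32$ and $41$. From $\{1,3\}$ they must be $12$ and $34$. Now the vertex $2$ has no arc to $\{1,3\}$, so the pair $\{2,4\}$ fails. This contradiction completes the proof.\qed

\section{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:cells}

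Put $h:=v(H)$. A \emph{brick} is a strictly $2$-balanced graph of $2$-density $2$ with at most $h$ vertices. In particular, triangles are bricks. Given a partition of $V(G)$ into \emph{cells}, let $G^*$ be the multigraph on the cells whose edges are the edges of $G$ between different cells.

\subsection{Partitioning the random graph}

The merging process below resembles the clique process of Balogh, Bollob\'as and Morris~\cite{bbm}.

\begin{lem}\label{lem:cells}
There is $c=c(h)>0$ such that, for $p=c(n\log n)^{-1/2}$, a.a.s.\ $G=G_{n,p}$ has a partition into cells with the following properties.
\begin{enumerate}[(a)]
\item Every cell $C$ satisfies $m(G[C])<2$.
\item For $2\le x\le h$, any $x$ cells span at most $2x-3$ edges of $G^*$. In particular $G^*$ is simple.
\item The bricks in $G^*$ can be ordered so that each has at most one edge in the union of the earlier ones.
\end{enumerate}
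\end{lem}

\begin{proof}
Let $\ell:=\lceil\log n\rceil$ and $\ell':=(h+1)\ell$. Choose $c$ so that $12\ell'np^2\le1/10$ for large $n$. For $x\le y\le2x$, the expected number of $x$-sets spanning at least $y$ edges is at most
\[(3n/x)^x(2xp)^y=(12xnp^2)^x(2xp)^{y-2x}.\]
Take $y=2x$ and sum over $1\le x\le\ell'$. Each term tends to $0$ and is at most $10^{-x}$, so the sum is $o(1)$. Next take $y=2x-3$ and sum over $\ell<x\le\ell'$. The sum is at most $10^{-\ell}p^{-3}=o(1)$. So a.a.s.\ every non-empty set $X$ with $|X|\le\ell'$ satisfies
\begin{equation}\label{eq:gap}
e(G[X])<2|X|,\qquad\text{and}\qquad |X|\le\ell\ \text{ if }\ e(G[X])\ge2|X|-3.
\end{equation}

Start with the partition into singletons. Whenever some $x\ge2$ cells of total size at most $\ell'$ span at least $2x-2$ edges of $G^*$, merge them. By induction and~\eqref{eq:gap}, every cell $C$ has $e(G[C])\ge2|C|-2$ and $|C|\le\ell$. When no merge is possible, (a) and (b) hold.

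For (c), start with any brick, and let $F$ be the union of the bricks listed so far. As long as some unlisted brick $K$ has an edge in $F$, list it next. We show by induction that $e(F)=2v(F)-3$, that the cells in $F$ have total size at most $\ell$, and that every brick contained in $F$ is listed. For the first brick this follows from~\eqref{eq:gap} and~\eqref{eq:strict}.

The next brick $K$ is not contained in $F$, and the cells of $F\cup K$ have total size at most $\ell'$. If $v(F\cap K)\ge3$, then~\eqref{eq:strict} gives $e(F\cup K)\ge2v(F\cup K)-2$, so these cells could be merged. Hence $F\cap K$ is a single edge. The three properties then pass to $F\cup K$, using~\eqref{eq:gap} and Lemma~\ref{lem:glue}.

When no further brick has an edge in $F$, begin again with a new $F$ consisting of one unlisted brick.
\end{proof}

\subsection{Orienting the cells and bricks}

Let $G$ be as in Lemma~\ref{lem:cells}. By monotonicity it suffices to orient $G$ with no copy of $\vec H$. By (b), each triangle of $G$ lies inside one cell or meets three cells. In the second case we call it \emph{crossing}, and it forms a brick of $G^*$.

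Any orientation of one edge of a brick extends to an acyclic orientation of the brick, and also to one with a directed cycle. So by (c) we may prescribe, independently for each brick, which of the two kinds it receives.

\medskip
\noindent\textbf{Case 1: (E1) fails, or (E1) holds and $H^*$ has a multiple edge.} If (E1) fails, let $J$ be the union of two intersecting triangles of $H$. Otherwise $H$ has two triangles joined by two edges, since a vertex with two neighbours in a triangle would violate (E1). Let $J$ consist of these triangles and edges. In both cases $J$ satisfies the hypotheses of Lemma~\ref{lem:two}.

Let $\vec J$ be its orientation in $\vec H$. Orient each cell with no copy of $\vec J$, and make all crossing triangles cyclic. In a copy of $\vec J$ the two triangles are transitive, so each lies in a cell. They lie in the same cell, because they intersect or because $G^*$ is simple. So there is no copy of $\vec J$.

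\medskip
\noindent\textbf{Case 2: (E1) holds, $H^*$ is simple, and $m_2(H^*)\ge2$.} Choose $J^*\subseteq H^*$ with $q\ge3$ vertices and exactly $2q-3$ edges, with $q$ minimal. Then $J^*$ is a brick. Let $J\subseteq H$ be obtained by expanding its contracted vertices, say $t$ of them, back into triangles. Then $v(J)=q+2t$ and $e(J)=2q-3+3t$, so $d_2(J)>3/2$. Also $\delta(J)\ge2$. Finally $v(J)\ge4$, as the edges of $J^*$ do not form a triangle in $H$. Let $\vec J$ and $\vec J^*$ be the orientations inherited from $\vec H$.

Orient each cell with no copy of $\vec J$, using Lemma~\ref{lem:two}. Make every crossing triangle cyclic. Make every other brick acyclic if $\vec J^*$ has a directed cycle, and give it a directed cycle otherwise.

A copy of $\vec J$ has each of its triangles inside a cell, so it defines a map from $V(J^*)$ to the cells. The image consists of $x\ge2$ cells. Suppose $y$ of them receive more than one vertex. Any $a\ge2$ vertices of $J^*$ span at most $2a-3$ edges. So the number of edges of $J^*$ running between different cells is at least
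\[2q-3-(2q-2x-y)=2x-3+y.\]
By (b) we have $y=0$. Thus $G^*$ has a brick oriented as $\vec J^*$. This brick is not a crossing triangle, again because the edges of $J^*$ do not form a triangle in $H$. This contradicts our choice of orientation.

\medskip
\noindent\textbf{Case 3: (E3) fails.} By (a) and Theorem~\ref{thm:ns}, each cell splits into two induced forests. Let $A$ be the union of the first parts and $B$ the union of the second parts. Direct all edges between $A$ and $B$ towards $B$. Every triangle inside $A$ or inside $B$ is crossing, so by (c) we can make all these triangles cyclic. Every transitive triangle now has its source in $A$ and its sink in $B$. No directed path leads from $B$ to $A$, so there is no copy of $\vec H$.\qed

\section{Proof of Theorem~\ref{thm:main}(iii)}\label{sec:one}

Let $\vec H$ be exceptional. We first check that
\begin{equation}\label{eq:sparse}
\text{any $x\ge4$ vertices of $H$ span at most $2x-4$ edges.}
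\end{equation}
Suppose they map onto $q\ge2$ vertices of $H^*$, of which $y$ receive more than one vertex. They span at most $2(x-q)-y$ edges of triangles. By (E2), they span at most $2q-4$ other edges if $q\ge3$. If $q=2$, they span at most one other edge and $y\ge1$. This proves~\eqref{eq:sparse}, and hence $m_2(H)=2$.

Attaching a pendant edge at every vertex keeps $\vec H$ exceptional. So we may assume that $H^*$ has at least two edges and no isolated vertices.

\subsection{Tiles}

Consider vertices $(z,i)$, where the \emph{index} $z$ is a number and the \emph{position} $i$ lies in $[3]$. The \emph{base triangle} with index $z$ is the transitive triangle with source $(z,1)$, middle vertex $(z,2)$ and sink $(z,3)$. A \emph{tile} of \emph{type} $\pi\in[3]^3$ is a triangle on $(z_1,\pi_1),(z_2,\pi_2),(z_3,\pi_3)$ with $z_1<z_2<z_3$. A \emph{rule} chooses one of the eight orientations for each type, and so orients every tile. There are $8^{27}$ rules.

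\begin{lem}\label{lem:rule}
For every rule $\rho$ there is a set $\mathcal F_\rho$ of between $2$ and $e(H)$ tiles, oriented by $\rho$, such that:
\begin{enumerate}[(a)]
\item the tiles in $\mathcal F_\rho$, together with the base triangles at their indices, contain $\vec H$;
\item any $j\ge2$ tiles in $\mathcal F_\rho$ use at least $(3j+4)/2$ indices.
\end{enumerate}
\end{lem}

\begin{proof}
We use real indices. Consider all edges of tiles that join some $(z,i)$ to some $(z',i')$ with $z<z'$. Call the ordered pair $(i,i')$ \emph{flexible} if $\rho$ gives these edges both directions. In that case we can \emph{realise} either direction of any such edge, by a tile whose third index is new and is placed suitably relative to $z$ and $z'$.

\emph{Case 1: all pairs are flexible.} Give each vertex of $H^*$ its own index. Map each triangle of $\vec H$ to the base triangle at its index, and every other vertex to position $1$. Realise each edge of $H^*$ by its own tile.

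\emph{Case 2: some pair $(i,i)$ is not flexible.} Then all three arcs of a tile of type $(i,i,i)$ point towards the larger index, or all point towards the smaller one. Place the vertices of $\vec H$ in position $i$ with distinct indices, following a topological order or its reverse accordingly. Each triangle of $\vec H$ is then a tile. Realise every other edge by a tile of type $(i,i,i)$ with a new third index.

\emph{Case 3: all pairs $(i,i)$ are flexible, but some pair $(i,i')$ is not.} Let $S$ consist of the sources of triangles and all vertices with a directed path to one of them. No arc enters $S$. By (E3), $S$ contains no sink of a triangle, so every triangle meets both $S$ and its complement.

Give the vertices distinct indices. Put one of the two sets in position $i$ with negative indices, and the other in position $i'$ with positive indices. Choose which set goes where so that $\rho$ directs the edges between them away from $S$.

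Each triangle of $H$ is now a tile of type $(i,i,i')$ or $(i,i',i')$. Its two edges between the sets are directed correctly. Its third edge is directed correctly once we order the indices of its two ends suitably. By (E1), these requirements involve disjoint pairs of vertices, so we can meet them all. Realise every other edge by a tile with a new third index, using flexibility for the edges inside either set.

This gives (a). In Case 1, any $j\ge2$ tiles come from $j$ edges of $H^*$ with $y\ge3$ ends. By (E2), $j\le2y-4$, so the tiles use $y+j\ge(3j+4)/2$ indices.

In Cases 2 and 3, suppose $a$ of the $j\ge2$ tiles realise single edges. The tiles account for $3j-2a$ edges of $H$, with $y$ ends say. Either $y\ge4$ or these edges form a path of length two. By~\eqref{eq:sparse}, $3j-2a\le2y-4$ in both cases. So the tiles use $y+a\ge(3j+4)/2$ indices.
\end{proof}

\subsection{Finding tiles in the random graph}

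Put $\eta:=1/(2e(H))$, $\eps:=\eta/25$ and $p:=n^{-1/2-\eps}$. The graph $G_{n,p}$ contains the union of two independent copies $G_1,G_2$ of $G_{n,p/2}$.

The expected number of copies of $K_4$ in $G_1$ is $\Theta(n^{1-6\eps})$, and the expected number of intersecting pairs of them is $o(n^{1-6\eps})$. By the inequalities of Chebyshev and Markov, a.a.s.\ $G_1$ contains $N:=\lceil n^{1-7\eps}\rceil$ disjoint copies of $K_4$. Fix them and index them by $[N]$.

In any orientation, each of these copies contains a transitive triangle. So it suffices to consider the $24^N$ ways to name three vertices $(z,1),(z,2),(z,3)$ in every copy $z$. Fix one such naming. We bound the probability that $G_1\cup G_2$ has an $\vec H$-free orientation containing all $N$ base triangles.

Let $W$ be the set of all oriented tiles with indices in $[N]$, so $|W|=216\binom N3$. For a rule $\rho$, renumber the indices of $\mathcal F_\rho$ in order as $1,\dots,w$, where $w=w(\rho)\le3e(H)$. Let $\mathcal Y_\rho$ be the hypergraph on $W$ whose edges are the images of $\mathcal F_\rho$ under increasing maps $[w]\to[N]$. It has $\binom Nw$ edges and average degree $d=\Theta(N^{w-3})$.

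By Lemma~\ref{lem:rule}(b), $\Delta_j(\mathcal Y_\rho)=O(N^{w-(3j+4)/2})$. So with $\tau:=N^{-3/2-\eta}$ we have
\[\frac{\Delta_j(\mathcal Y_\rho)}{d\tau^{j-1}}=O\big(N^{-1/2+\eta(j-1)}\big)=o(1)\qquad\text{for }2\le j\le|\mathcal F_\rho|.\]

By Ramsey's theorem there is $R$ such that every colouring of the triples of an $R$-set with $8^{27}+1$ colours has a monochromatic set of size $3e(H)$. Apply Theorem~\ref{thm:cont} to each $\mathcal Y_\rho$ with $\zeta:=8^{-27}2^{-R-1}$, and intersect containers, one for each rule. We obtain a family $\mathcal Q$ of subsets of $W$ with
\[\log|\mathcal Q|=O(n^{3/2-\eta}\log n).\]
Each $Q\in\mathcal Q$ spans at most a $\zeta$-fraction of the edges of every $\mathcal Y_\rho$. Each set that is independent in all the $\mathcal Y_\rho$ lies in some $Q\in\mathcal Q$.

Fix $Q\in\mathcal Q$, and call a tile \emph{missing} if none of its orientations lies in $Q$. Colour a triple of indices grey if it carries a missing tile. Otherwise colour it with a rule under which all its $27$ tiles lie in $Q$. Every $R$-set of indices then contains a grey triple, or contains the indices of an edge of some $\mathcal Y_\rho$ inside $Q$. By the choice of $\zeta$, the second alternative holds for at most half of the $R$-sets. Hence there are $\Omega(N^3)$ missing tiles.

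The expected number of missing tiles in $G_2$ is $\Omega(N^3p^3)=\Omega(n^{3/2-24\eps})$. The expected number of pairs of them that share an edge is $O(N^4p^5)=o(N^3p^3)$. By Janson's inequality (see~\cite{jlr}), $G_2$ contains no missing tile with probability at most $\exp(-\Omega(n^{3/2-24\eps}))$.

Now take an $\vec H$-free orientation containing all base triangles. By Lemma~\ref{lem:rule}(a), the oriented tiles of $G_2$ form an independent set in every $\mathcal Y_\rho$. So they lie in some $Q\in\mathcal Q$, and $G_2$ contains no missing tile of $Q$. Summing over namings and containers, the probability that $G_1\cup G_2$ has an $\vec H$-free orientation is at most
\[o(1)+24^N\exp\big(O(n^{3/2-\eta}\log n)-\Omega(n^{3/2-24\eps})\big)=o(1),\]
since $24\eps<\eta<1/2$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:conc}

Suppose $\vec H$ is acyclic, $m_2(H)>1$, and some core of $H$ is not a triangle and is not oriented as $\vec C$. Then there are infinitely many minimal graphs $G$ with $G\to\vec H$. Indeed, at $p=n^{-1/m_2(H)}\log n$ we a.a.s.\ have $G_{n,p}\to\vec H$. But a.a.s.\ all subgraphs of any fixed size have $m$-density at most $m_2(H)$, so Lemma~\ref{lem:det} shows that none of them has this property.

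The factor $\sqrt{\log n}$ in Theorem~\ref{thm:main}(ii) enters only through Lemma~\ref{lem:cells}. There we merge every dense collection of cells, whether or not it is relevant to $\vec H$. A more selective process might remove this factor.

\begin{ques}
Is $p_{\vec H}=n^{-1/2}$ for every non-exceptional acyclic $\vec H$ whose only core is $K_3$?
\end{ques}

For exceptional $\vec H$ we made no attempt to optimise $\eps$. The transitive triangle shows that the exponent can be as large as $2/3$.

\begin{ques}
What is $p_{\vec H}$ when $\vec H$ is exceptional? Is it always a rational power of $n$?
\end{ques}

\end{document}
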